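\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}[section]
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{The Conformability Conjecture for Graphs\\ of Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with maximum degree $\Delta$ that has a total coloring with $\Delta+1$ colors must satisfy a parity condition called \emph{conformability}. The Conformability Conjecture, posed by Chetwynd and Hilton in 1988, is the total coloring counterpart of their Overfull Conjecture. In its corrected form, it says that a graph of order $n$ with $\Delta\ge (n+1)/2$ has a total $(\Delta+1)$-coloring unless it contains a non-conformable subgraph of maximum degree $\Delta$, or $\Delta$ is even and it contains $K_{\Delta+1}$ with one edge subdivided. We prove the conjecture for $\Delta\ge(1+\varepsilon)n/2$, for every $\varepsilon>0$ and all large $n$. This determines the total chromatic number of all such graphs. The constant $1/2$ is best possible.
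\end{abstract}

\section{Introduction}

Let $G$ be a simple graph of order $n$ and maximum degree $\Delta$. A basic question in edge coloring asks when a parity count, namely an overfull subgraph, is the only obstruction to an edge $\Delta$-coloring. Cao, Chen, Jing, and Shan~\cite{CCJS} showed that it is when $\Delta\ge4$ and the vertices of degree $\Delta$ induce a subgraph of maximum degree at most two, which settled the Core Conjecture of Hilton and Zhao. Very recently, Chen, Folz, and Shan~\cite{CFS} proved the Overfull Conjecture for large graphs, following the case $\Delta\ge(1+\varepsilon)n/2$ due to Chen, McDonald, and Shan~\cite{CMS}. Here we study the same question for total colorings.

A \emph{total $k$-coloring} assigns $k$ colors to the vertices and edges of $G$ so that adjacent or incident elements get different colors. The least such $k$ is the \emph{total chromatic number} $\chi''(G)$, and $\chi''(G)\ge\Delta+1$. The graph $G$ is \emph{conformable} if it has a proper vertex coloring with $\Delta+1$ colors in which at most $\sum_v(\Delta-d_G(v))$ color classes, empty ones included, differ in parity from $n$. If $\chi''(G)=\Delta+1$ then $G$ is conformable, since the color of each such class is missing at some vertex. For even $\Delta$, let $K^*_{\Delta+1}$ be $K_{\Delta+1}$ with one edge subdivided. Chen and Fu~\cite{CF} showed that this graph needs $\Delta+2$ colors, although it is conformable. The following conjecture was made by Chetwynd and Hilton~\cite{CH} in 1988, and is stated here as amended for this example; see~\cite{HHH}.

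\begin{CON}[Conformability Conjecture]\label{con}
Let $G$ be a graph of order $n$ with maximum degree $\Delta\ge(n+1)/2$. Then $\chi''(G)>\Delta+1$ if and only if $G$ contains a non-conformable subgraph of maximum degree $\Delta$, or $\Delta$ is even and $G$ contains $K^*_{\Delta+1}$.
\end{CON}

The total chromatic number was determined for $\Delta=n-1$ by Hilton~\cite{H}, and for $\Delta=n-2$ by Chen and Fu~\cite{CF} and by Yap, Chen, and Fu~\cite{YCF}. Regular graphs of odd order and degree at least about $0.85n$ were settled by Chew~\cite{Chew}, who extended a result of Chetwynd, Hilton, and Zhao~\cite{CHZ}. Hilton, Holroyd, and Zhao~\cite{HHZ} derived further cases from the Overfull Conjecture. As far as we know, Conjecture~\ref{con} was not known for all graphs with $\Delta\ge cn$ for any $c<1$. We prove it for every $c>1/2$ and large $n$.

\begin{THM}\label{main}
For every $\varepsilon>0$ there is $n_0$ such that the following holds for every graph $G$ of order $n\ge n_0$ with maximum degree $\Delta\ge(1+\varepsilon)n/2$. If $G$ contains a non-conformable subgraph of maximum degree $\Delta$, or $\Delta$ is even and $G$ contains $K^*_{\Delta+1}$, then $\chi''(G)=\Delta+2$. Otherwise $\chi''(G)=\Delta+1$.
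\end{THM}

\begin{COR}\label{reg}
Let $G$ be as in Theorem~\ref{main} and regular. Then $\chi''(G)=\Delta+1$ if and only if $G$ is conformable. For even $n$, this holds if and only if the complement of $G$ has a perfect matching.
\end{COR}

The constant $1/2$ cannot be lowered: for even $\Delta\ge4$, the graph $K_{\Delta,\Delta}$ needs $\Delta+2$ colors and contains neither obstruction. Our proof does not cover small $n$ or the range $(n+1)/2\le\Delta<(1+\varepsilon)n/2$.

We follow~\cite{CFS} in first coloring everything outside a dense, nearly regular subgraph, and then applying the prescribed-palette theorem of that paper. A theorem of this kind is also applied to total colorings in~\cite{TCM}. The main new work is the choice of the vertex coloring. The hypothesis gives a separate coloring for each subgraph, while we need a single one that meets several constraints at once. Moreover, conformability can force a color class of linear size, and the vertices outside such a class must then have a perfect matching.

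Section 2 derives Theorem~\ref{main} from Theorems~\ref{structure} to~\ref{small}. Section 3 collects the tools we use. Theorems~\ref{structure} to~\ref{small} are proved in Sections 4 to 7.

\section{Proof of Theorem~\ref{main}}

We may assume $\varepsilon\le1/10$. Fix constants
\[
1/\Delta\ll\beta\ll\gamma\ll\tau\ll\eta\ll\varepsilon,\qquad\text{and let}\quad k=\Delta+1,\quad h=\sqrt\beta\,\Delta .
\]
The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $\Delta$. From now on $\Delta$ is only an upper bound on the degrees, and all notions refer to this fixed $\Delta$.

For a graph $F$ of order $|F|$, let $\df(F)=\Delta|F|-2|E(F)|$. A \emph{coloring} of $F$ is a partition of $V(F)$ into $k$ independent, possibly empty, \emph{classes}. A class is \emph{right} if its size has the parity of $|F|$, and \emph{wrong} otherwise. We write $w$ for the number of wrong classes, and call $F$ \emph{conformable} if it has a coloring with $w\le\df(F)$. In a partial total coloring, a color is \emph{present} at a vertex if it is used on that vertex or on an incident edge, and is \emph{missing} there otherwise.

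\begin{LEM}\label{parity}
Every coloring of $F$ satisfies $w\equiv\df(F)\pmod 2$. If $\df(F)\ge\Delta$ or $\Delta(F)<\Delta$, then $F$ is conformable.
\end{LEM}
\begin{proof}
Summing over the classes $C$ gives $w\equiv\sum_C(|F|-|C|)=\Delta|F|\equiv\df(F)$. As $w\le\Delta+1$, it follows that $w\le\df(F)$ whenever $\df(F)\ge\Delta$. If $F$ is nonempty and $\Delta(F)<\Delta$, then $\df(F)\ge|F|\max\{1,k-|F|\}\ge\Delta$.
\end{proof}

A \emph{counterexample} is a graph with at most $(2-\varepsilon)\Delta$ vertices and maximum degree at most $\Delta$ that has no total $k$-coloring, although all its subgraphs are conformable and, if $\Delta$ is even, none is $K^*_{\Delta+1}$. In Theorems~\ref{structure} to~\ref{small}, $G$ is a minimal counterexample. Thus $G$ is connected and each of its proper subgraphs has a total $k$-coloring.

\begin{THM}\label{structure}
There is a partition $V(G)=Q\cup T\cup W$ such that $|W|\le2h$, every vertex of $Q$ has at least $(1-2\gamma)\Delta$ neighbors in $Q$, and $T$ is an independent set of vertices of degree at most $3h$.
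\end{THM}

Among the induced subgraphs of $G$ containing $Q$, choose $H$ with $\df(H)$ minimum and, subject to this, with $|H|$ maximum. Let
\[
m=|H|\qquad\text{and}\qquad D=\df(H)\le\df(G[Q])\le4\gamma\Delta^2 .
\]
Attach $\Delta-d_G(v)$ new pendant edges to each $v\in V(H)$. Let $B$ be the bipartite graph formed by these edges and the edges of $G$ with exactly one end in $H$. Then $B$ has $D$ edges, $d_B(v)=\Delta-d_H(v)$ for $v\in V(H)$, and $d_B(v)\le2\gamma\Delta$ for $v\notin W$.

Adding a vertex $v$ to $H$, or deleting it from $H$, changes $\df(H)$ by $\Delta-2d_B(v)$. Adding two adjacent vertices $u,v$, or deleting both, changes it by $2(\Delta-1-d_B(u)-d_B(v))$. So the choice of $H$ gives, for all $v\in V(G)$ and $uv\in E(G)$,
\begin{align}
&d_B(v)\le\Delta/2\ \text{ if } v\in V(H), && d_B(u)+d_B(v)\le\Delta-1\ \text{ if } u,v\in V(H);\label{in}\\
&d_B(v)<\Delta/2\ \text{ if } v\notin V(H), && d_B(u)+d_B(v)\le\Delta-2\ \text{ if } u,v\notin V(H).\label{out}
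\end{align}
In particular, $V(H)\subseteq Q\cup W$.

A class of a coloring of $H$, and also its color, is \emph{large} if the class has at least $\eta\Delta$ vertices. A \emph{frame} is a proper partial total $k$-coloring, defined on the vertices in $Q\cup W$ and the edges of $B$ and $G[W]$, with the following properties.
\begin{enumerate}[(F1)]
\item A color is used on an odd number of edges of $B$ if and only if its class in $H$ is wrong.
\item Every color is used on at most $\tau\Delta$ edges of $B$.
\item No large color is used on an edge with an end in $H$, and the graphs $H-C$, for the large classes $C$, have pairwise edge-disjoint perfect matchings.
\end{enumerate}

\begin{THM}\label{extend}
If there is a frame, then $G$ has a total $k$-coloring.
\end{THM}

\begin{THM}\label{big}
If $D>(1+\varepsilon/10)k$, then there is a frame.
\end{THM}

\begin{THM}\label{small}
If $D\le(1+\varepsilon/10)k$, then there is a frame.
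\end{THM}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{structure} to~\ref{small}, there is no counterexample when $\Delta$ is large. The graph $G$ of Theorem~\ref{main} has $n\le(2-\varepsilon)\Delta$. If it contains neither obstruction, then all its subgraphs are conformable by Lemma~\ref{parity}, and so $\chi''(G)=\Delta+1$. Otherwise $\chi''(G)\ge\Delta+2$. With $\Delta+1$ in the role of $\Delta$, Lemma~\ref{parity} shows that $G$ contains neither obstruction. Hence $\chi''(G)\le\Delta+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{reg}]
Suppose that $G$ is conformable. Then so are its spanning subgraphs. An edge cut whose smaller side has $j\le\Delta$ vertices has at least $j(k-j)\ge\Delta$ edges. So every other nonempty subgraph $F$ has $\df(F)\ge\Delta$ and is conformable. As $\df(K^*_{\Delta+1})=\Delta-2$, a copy of $K^*_{\Delta+1}$ would be spanning, and its subdividing vertex would have degree two in $G$. Thus Theorem~\ref{main} gives the first statement. For even $n$, conformability means that all classes can be made even. As $n/2\le k$, this is equivalent to a perfect matching in the complement.
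\end{proof}

\section{Definitions and previous results}

Our main tool is the non-bipartite case of the prescribed-palette theorem of Chen, Folz, and Shan.

\begin{THM}[{\cite[Theorem 2.3]{CFS}}]\label{palette}
For every $b>0$ and odd $L\ge3$ there are $\eta_0>0$ and $N_0$ such that the following holds. Let $K$ be a simple graph of order $N\ge N_0$, let $t$ be a positive integer, and let a palette $\mathcal P(v)\subseteq\{1,\dots,t\}$ be given for each vertex $v$. Suppose that
\begin{enumerate}[(a)]
\item any two vertices, possibly equal, are joined by at least $bN^{L-1}$ walks of length $L$;
\item $|\mathcal P(v)|=d_K(v)\ge t-\eta_0N$ for every $v$;
\item each color lies in an even number of palettes, and is absent from at most $\eta_0N$ of them.
\end{enumerate}
Then $K$ has a proper edge coloring in which the set of colors at each $v$ is $\mathcal P(v)$.
\end{THM}

A \emph{Kempe change} in a vertex coloring interchanges two colors on one component of the subgraph that they induce. In the next lemma, (a) is due to Hajnal and Szemer\'edi~\cite{HS}, (b) to Las Vergnas and Meyniel~\cite{LM}, and (c) to Kahn~\cite{K}. Part (d) is the standard equitable form of K\H{o}nig's theorem, and (e) is immediate from Hall's theorem.

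\begin{LEM}\label{tools}\leavevmode
\begin{enumerate}[(a)]
\item A graph with maximum degree less than $k$ has a coloring whose $k$ class sizes differ by at most one.
\item Any two proper vertex $t$-colorings of a $(t-1)$-degenerate graph are joined by a sequence of Kempe changes.
\item Graphs with maximum degree at most $d$ have list chromatic index at most $(1+o(1))d$.
\item A bipartite graph with maximum degree at most $t$ has a proper edge $t$-coloring whose class sizes differ by at most one.
\item Let a bipartite graph have two sides of size $N\ge a+b$. If each vertex on the first side has at most $a$ non-neighbors on the second, and each vertex on the second side has at most $b$ non-neighbors on the first, then there is a perfect matching.
\end{enumerate}
\end{LEM}

A Kempe change affects two classes, so it changes $w$ by $0$ or $\pm2$. Classes of size one, two and three are called \emph{singletons}, \emph{pairs} and \emph{triples}, and we identify a singleton with its vertex. In a \emph{trade}, a singleton and a vertex of another class change places and the coloring stays proper. The next lemma is a variant of the recoloring proof of Brooks' theorem.

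\begin{LEM}\label{brooks}
Let $F$ have at most $2k-2$ vertices, maximum degree at most $\Delta$, and no $K_k$. Fix a coloring of $F$.
\begin{enumerate}[(a)]
\item If no class is empty, then after at most two trades, which have no class in common, some singleton can be merged into another class $Y$.
\item For any vertex $y$ there is a coloring in which $y$ is a singleton and $w$ has changed by $0$ or $\pm2$. If the class of $y$ was wrong, then $w$ has not increased.
\end{enumerate}
\end{LEM}
\begin{proof}
(a) There are two singletons $v,v'$. If no singleton can be merged, then each of them has exactly one neighbor in every other class, and can be traded with it. If a neighbor $y\ne v'$ of $v$ is not adjacent to $v'$, trade $v$ with $y$ and merge $y$ with $v'$. Otherwise $N[v]=N[v']$. This set has $k$ vertices, so it contains non-adjacent vertices $y,y'$. Trade $v$ with $y$ and $v'$ with $y'$, and merge $y$ with $y'$.

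(b) We may assume that $y$ is not a singleton. If there is an empty class, move $y$ there. Otherwise apply (a), stopping if a trade makes $y$ a singleton, and move $y$ to the emptied class. Either no class changes parity, or exactly two do, and one of them is the original class of $y$.
\end{proof}

\section{Proof of Theorem~\ref{structure}}

Let $Q'$ be the set of vertices of degree greater than $(1-\gamma)\Delta$, and let $T'=V(G)\setminus Q'$.

\begin{CLA}\label{cut}
Fewer than $\beta\Delta^2$ edges join $Q'$ and $T'$.
\end{CLA}
\begin{proof}
Suppose not. Add a set $R$ of $8\Delta$ new vertices. Join each $v\in V(G)$ to $\Delta-d_G(v)$ of them, going around $R$ cyclically. Each vertex of $R$ then has $a$ or $a-1$ neighbors, for some $a\le\Delta/4+1$. Place on $R$ the $j$th power of a cycle, where $j=\lfloor(\Delta-1-a)/2\rfloor\ge\Delta/3$. In the resulting graph $K$, the vertices of $G$ have degree $\Delta$, and those of $R$ have degree between $\Delta-3$ and $\Delta-1$.

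For $31\le\ell\le39$, any two vertices of $R$ are joined by $\Omega(\Delta^{\ell-1})$ walks of length $\ell$ in $R$, since their distance on the cycle is at most $12j$. Each vertex of $T'$ has at least $\gamma\Delta$ neighbors in $R$. Any two vertices of $Q'$ have at least $\varepsilon\Delta/2$ common neighbors. So from each vertex of $Q'$ there are $\Omega(\Delta^4)$ walks of length four to $R$ whose third edge goes from $Q'$ to $T'$. Thus $K$ satisfies Theorem~\ref{palette}(a) with $L=39$ and some $b$ independent of $\Delta$.

By Lemma~\ref{tools}(a), color $V(K)$ with classes of size at most $10$. Give each $v\in R$ exactly $\Delta-d_K(v)$ slots, to be filled with distinct colors other than that of $v$. Put each wrong color into one slot. By Lemma~\ref{parity}, an even number of slots remain. Pair them up so that paired slots belong to different vertices. Fill each pair greedily with a single color, using no color on more than $50$ pairs. Let $\mathcal P(v)$ consist of the colors used neither on $v$ nor in its slots. Theorem~\ref{palette} now gives a total $k$-coloring of $K\supseteq G$, a contradiction.
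\end{proof}

Let $W$ be the set of vertices incident with at least $h$ edges between $Q'$ and $T'$. By Claim~\ref{cut}, $|W|\le2h$. Let $Q=Q'\setminus W$ and $T=T'\setminus W$. A vertex of $Q$ has at most $3h$ neighbors outside $Q$, and a vertex of $T$ has at most $3h$ neighbors outside $T$. So it remains to show that $T$ is independent.

If it is not, then $G-E(G[T])$ has a total $k$-coloring. Recolor the vertices of $T$ greedily so that the vertex coloring is proper in $G$; each has at most $(1-\gamma)\Delta+3h$ colors to avoid. Now every edge of $G[T]$ has at least $k-6h-2$ available colors, while $G[T]$ has maximum degree at most $(1-\gamma)\Delta$. Lemma~\ref{tools}(c) completes a total $k$-coloring of $G$, a contradiction.\qed

\section{Proof of Theorem~\ref{extend}}

Take a frame. Give each of the $O(1)$ matchings in (F3) the color of its class, recoloring edges of $G[W]$ where necessary. Now every large color is present at every vertex of $H$.

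Process the vertices $v\in W$ one at a time. By \eqref{in} and \eqref{out}, the number $N$ of colors missing at $v$ is at least $\Delta/3$. If $v\in V(H)$, then $v$ has exactly $N$ uncolored edges, and they go to $Q$. Otherwise it has at most $N$ uncolored edges, and they go to $T$. At most $3\gamma\Delta$ colors are present at any vertex of $Q\cup T$. Each color missing at $v$ is present at the other end of at most $\eta\Delta+\tau\Delta+2h$ of these edges. So Lemma~\ref{tools}(e), with dummy edges added if needed, colors all the edges at $v$.

Suppose that $Q\ne\emptyset$. Let $K$ be the graph on $Q$ formed by the uncolored edges, and let $\mathcal P(v)$ be the set of colors missing at $v$. Then $|\mathcal P(v)|=d_K(v)\ge(1-3\gamma)\Delta$. So any two vertices of $K$ have at least $\varepsilon\Delta/2$ common neighbors, and are joined by at least $\varepsilon|Q|^2/16$ walks of length three.

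By (F1), each color is missing at an even number of vertices of $H$, and all of these lie in $Q$. The large colors lie in no palette, and we discard them. Every other color is absent from at most $2\eta\Delta$ palettes. As $\eta\ll\varepsilon$, Theorem~\ref{palette} colors the edges of $K$.

Finally, color the vertices of $T$ greedily; each has at most $6h$ colors to avoid.\qed

\section{Proof of Theorem~\ref{big}}

We split most edges of $B$ into groups, choose a set of colors for each group so that (F1) holds, and then distribute each set within its group.

Call a vertex \emph{heavy} if its degree in $B$ is at least $\tau\Delta$. All heavy vertices lie in $W$. By Lemma~\ref{tools}(a), color the heavy vertices and the vertices of $H$ properly, using each color at most twice. There are then no large colors.

Call an edge of $B$ \emph{light} if it has no heavy end. While more than $2k$ light edges remain, set aside a pair of disjoint ones. If fewer than $\tau^{1/3}\Delta$ remain, color them properly with distinct colors. Otherwise split them into \emph{light groups} of size between $\tau^{1/3}\Delta$ and $2\tau^{1/3}\Delta$. For each heavy vertex $v$, the edges of $B$ joining $v$ to vertices outside $W$ form a \emph{heavy group}.

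Let $a_1,a_2,\dots$ be the sizes of the groups. At most $2h$ edges of $B$ at each heavy vertex lie in no group, so
\begin{equation}\label{sizes}
\tau\Delta/2\le a_i\le\Delta/2\qquad\text{and}\qquad\textstyle\sum_ia_i\ge(1+\varepsilon/20)k .
\end{equation}
In particular, there are at least three groups.

Color greedily the edges of $G[W]$ that have a heavy end, observing two rules.
\begin{itemize}
\item If there are at least three heavy vertices, fix three of them, and give the edges at them distinct colors that are not used on these three vertices.
\item Do not use a color that is already present at an end of $\tau\Delta$ or more edges of light groups.
\end{itemize}
The second rule excludes at most $2k(4h+2)/(\tau\Delta)$ colors, so the greedy coloring succeeds. Afterwards each color is present at an end of at most $2\tau\Delta$ edges of light groups.

A heavy group \emph{allows} the colors now missing at its heavy vertex, and a light group allows all colors. Each group forbids at most $2h+1$ colors. Each color is allowed by some group; if there is no light group, this follows from the first rule.

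\begin{CLA}\label{sets}
There are sets $A_i$ of $a_i$ colors allowed by the $i$th group such that \emph{(F1)} holds if each color of $A_i$ is used once in the $i$th group and each set-aside pair is monochromatic.
\end{CLA}
\begin{proof}
Call a color \emph{bad} if it would violate (F1), and choose the $A_i$ to minimize the number of bad colors. This number is even by Lemma~\ref{parity}. Suppose that $c$ and $c'$ are distinct bad colors. Two colors allowed by the $i$th group are \emph{opposite} there if exactly one of them lies in $A_i$. Exchanging them in $A_i$ changes, for each of the two, whether it is bad.

Let $\theta=\varepsilon/100$. Call a color \emph{common} if the groups forbidding it have total size at most $\theta\sum_ia_i$. All but $(2h+1)/\theta$ colors are common. In a group that allows $c$, at least $\tau\Delta/2$ colors are opposite to $c$. Exchange $c$ with a common one other than $c'$; by minimality, that color becomes bad. Doing the same for $c'$, we may assume that $c$ and $c'$ are common.

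Consider the groups that allow both $c$ and $c'$. By minimality, $c$ and $c'$ are not opposite in any of them. For such a group, let $A_i'$ be the set of colors opposite to both. Then $|A_i'|\ge a_i-2h\ge(1-\theta)a_i$. By \eqref{sizes},
\[
\textstyle\sum|A'_i|\ge(1-3\theta)(1+\varepsilon/20)k>k,
\]
so some color $d$ lies in two sets $A'_i$ and $A'_j$. Exchanging $c,d$ in $A_i$ and $c',d$ in $A_j$ reduces the number of bad colors, a contradiction.
\end{proof}

We match each $A_i$ to its group by Lemma~\ref{tools}(e), starting with the at most $3\tau^{-1/3}$ light groups. In a light group, each edge excludes at most $3\tau\Delta$ colors, and each color is excluded by at most $7\tau^{2/3}\Delta$ edges. In a heavy group, each edge excludes at most $3\gamma\Delta$ colors of $A_i$, and each color of $A_i$ is excluded by at most $3h$ edges. So the lemma applies in both cases.

Next give each set-aside pair a color that is missing at its four ends and is used on fewer than $\tau\Delta/2$ edges of $B$. This excludes at most $5\tau\Delta+2D/(\tau\Delta)<k$ colors. The uncolored vertices in $W$ are not heavy, and the uncolored edges of $G[W]$ have no heavy end, so they can be colored greedily. The result is a frame.\qed

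\section{Proof of Theorem~\ref{small}}

If $Q=\emptyset$, then $H$ is empty by \eqref{in}, and any total $k$-coloring of $G[W]$ is a frame. So assume $m\ge(1-2\gamma)\Delta$.

\begin{CLA}\label{finish}
It suffices to color $V(H)\cup E(B)$ properly so that \emph{(F1)--(F3)} hold and
\begin{enumerate}
\item[\emph{(F4)}] for each edge of $H$, some color that is not large is missing at both of its ends.
\end{enumerate}
\end{CLA}
\begin{proof}
Each side of $B$ has at most two vertices of degree greater than $0.4\Delta$. If two such vertices in $H$ are adjacent, color their edge using (F4). By \eqref{out}, we can color such vertices outside $H$, and then the edge between them if there is one. Every other uncolored vertex or edge of $G[W]$ has at most $0.9\Delta+5h$ colors to avoid, including the large ones. So we finish greedily.
\end{proof}

We will use repeatedly that each $v\in V(H)$ has exactly $m-k+d_B(v)$ non-neighbors in $H$.

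\begin{CLA}\label{low}
We may assume that $H$ has a coloring with $w\le\min\{D,(1-\varepsilon/3)k\}$.
\end{CLA}
\begin{proof}
As $H$ is conformable, we may assume $D>(1-\varepsilon/3)k$. If $m$ is odd, Lemma~\ref{tools}(a) gives a coloring with $w=|m-k|\le(1-\varepsilon)k$. So let $m$ be even, and let $\nu$ be the matching number of the complement of $H$. Any matching of $j\ge m-k$ edges in the complement gives a coloring with $j$ pairs and $w=m-2j$ singletons.

Suppose that $r:=m-k\ge2$. Lemma~\ref{tools}(a) gives $\nu\ge r$. Counting the non-edges at the vertices missed by a maximum matching gives $(m-2\nu)r\le2\nu r+D$. Hence $m-2\nu\le\min\{2k-m,\ m/2+D/4\}\le0.9k$, as required.

Suppose now that $m\le k+1$. In this case we find a frame directly. Since $D\ge m(k-m)$, we have $m\ge k-1$. Since $H$ is conformable, $D$ is even and $m-2\nu\le D$. Take the least $j\ge\max\{0,m-k\}$ with $m-2j\le D$, and a corresponding coloring. Then $w=D$ or $\Delta\le w<D$.

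Partition $E(B)$ into $w$ matchings, of which $(D-w)/2$ have three edges and the others have one. This is possible when $w<D$ because Lemma~\ref{tools}(d), with $\lfloor\Delta/2\rfloor$ colors, gives at least $D-\Delta\ge D-w$ classes of size three.

We assign the $w$ wrong colors to these matchings so that no edge gets the color of its end in $H$. Each matching excludes at most three colors, and each wrong color is excluded by at most $\Delta/2$ matchings. So Lemma~\ref{tools}(e) applies, even if one permitted assignment is prescribed. This gives (F1)--(F3).

By \eqref{in}, (F4) can fail only for an edge $uv$ with $d_B(u)+d_B(v)=\Delta-1$, and there is at most one such edge. If it exists, then $w\ge\Delta-1$ and so $j\le1$. We may then assume that $u$ is a singleton, and we prescribe its color for a one-edge matching at $v$. Now (F4) holds as well.
\end{proof}

Let $s$ be the maximum degree of $B$, and let $w^-=2s-D$. Let $w^+$ be the largest integer of the parity of $D$ that is at most $\min\{D,(1-\varepsilon/3)k\}$. Note that $w^-\le s\le\Delta/2$ and $w^-\le w^+$. When $D>0$, we define a set $Z\subseteq V(H)$ according to the first of the following cases that applies.
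\begin{enumerate}[(I)]
\item $s\le D/2$. Fix two edges of $B$ that have distinct ends in $H$ and cover all vertices of degree $D/2$. They exist by Lemma~\ref{tools}(d). Let $Z$ consist of their ends in $H$.
\item Some $z\in V(H)$ has $d_B(z)>D/2$. Then $d_B(z)=s$, since two vertices share at most one edge. Let $Z=\{z\}$.
\item Some $z\notin V(H)$ has $d_B(z)=s>D/2$. Then $s\ge2$, and so $z\in V(G)$. Let $Z=N_B(z)$.
\end{enumerate}
A coloring of $H$ is \emph{admissible} if $w^-\le w\le w^+$ and, when $D>0$, no wrong class contains all of $Z$.

\begin{CLA}\label{adm}
There is an admissible coloring.
\end{CLA}
\begin{proof}
Let $\varphi_0$ be the coloring from Claim~\ref{low}. If $D=0$, it is admissible. So assume $D>0$. Then $G$, being connected, contains no $K_k$, and Lemma~\ref{brooks} applies to its subgraphs.

\smallskip\noindent\textbf{Case (I).}
Here $w^-\le0$. If a wrong class of $\varphi_0$ contains $Z$, make one vertex of $Z$ a singleton by Lemma~\ref{brooks}(b).

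\smallskip\noindent\textbf{Case (II).}
Call a coloring of $H$ \emph{isolating} if $z$ is a singleton. As $H-z$ is a proper subgraph of $G$, it is $(\Delta-1)$-degenerate. So, up to renaming colors, any two isolating colorings are joined by Kempe changes through isolating colorings. We may assume that $\varphi_0$ is not admissible. Then the class of $z$ is wrong or $w\le w^--2$, and Lemma~\ref{brooks}(b) gives an isolating coloring with $w\le w^+$.

The graph $H-z$ is conformable, and $\df(H-z)=\Delta-w^-$. So it has a coloring $\psi$ in which $g\ge w^-+1$ classes differ in parity from $m$. Put $z$ into an empty class of $\psi$, first creating one by Lemma~\ref{brooks}(a) if necessary. This gives an isolating coloring $\psi'$ with $w=g\pm1\ge w^-$. If $m$ is odd, then $\{z\}$ is right, and a Kempe sequence between our two isolating colorings contains an admissible one.

So let $m$ be even. The vertex $z$ has a non-neighbor in $H$: this is clear if $m\ge k$, and otherwise $s>D/2\ge m/2$. In an isolating coloring, moving a non-neighbor $u$ into the class of $z$ makes that class right. This keeps $w$ if $u$ comes from an even class, and lowers $w$ by two otherwise.

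Suppose that $\psi'$ has $w=w^-$. Then $g=w^-+1$, no class of $\psi$ is empty, and the class $Y$ in Lemma~\ref{brooks}(a) was odd. Some class $X$ of $\psi$ contains no neighbor of $z$. If $X$ is odd, adding $z$ to $X$ in $\psi$ gives an admissible coloring. If $X$ is even, then in $\psi'$ it is still even and still contains a non-neighbor of $z$, which we move to the class of $z$.

Hence we may assume that $\psi'$ has $w\ge w^-+2$. Fix a non-neighbor $u$ of $z$. If $w^+\ge w^-+2$, then some isolating coloring has $w^-+2\le w\le w^+$, and we move $u$ in it. If $w^+=w^-$, then some Kempe change leads from $w=w^-$ to $w=w^-+2$, by making two even classes odd. If the class of $u$ is even before this change, move $u$ before it. Otherwise that class is still odd afterwards, and we move $u$ after it.

\smallskip\noindent\textbf{Case (III).}
The graph $G[V(H)\cup\{z\}]$ is conformable and has deficiency $\Delta-w^-$. Restricting a coloring that shows this, we get a coloring of $H$ with $w\ge w^-$. By Lemma~\ref{tools}(b), some coloring of $H$ then has $w^-\le w\le w^+$. Suppose that a wrong class $C$ contains $Z$, and let $y,y'\in Z$ be distinct. If $w\ge w^-+2$, apply Lemma~\ref{brooks}(b) to $y$. So assume $w=w^-\le s\le|C|$.

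Let $m$ be even. If no class is empty, then there are at least $2k-m+|C|-2>w$ singletons, which is impossible as they are all wrong. So we can move $y$ to an empty class, and this keeps $w$.

Let $m$ be odd. If no class is empty, apply Lemma~\ref{brooks}(a), stopping if a trade separates $Z$. If $Y$ is odd, moving $y$ to the emptied class restores $w$, and we are done. If $Y$ is even, the merge keeps $w$, and we are done if $Y=C$.

Thus we may assume that there is an empty class, and so $w\ge2$. If $|C|\ge4$, move $y$ and a vertex of $C\setminus\{y,y'\}$ to it. Otherwise $C=\{y,y'\}$ and $s=w=D=2$. If $m=k$, then $\Delta$ is even and $H$ forms a $K^*_{\Delta+1}$ together with $z$, which is excluded. So $y$ has a non-neighbor $u\notin C$, and the class of $u$ is odd. Move $y'$ to the empty class, and move $u$ to the class of $y$. The result has $w=2$ and is admissible.
\end{proof}

Fix an admissible coloring that minimizes the sum $\Phi$ of the squares of the class sizes.

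\begin{CLA}\label{large}
Suppose that there is a large class. Then $w=D$, all large classes are right, and the graphs $H-C$, for the large classes $C$, have pairwise edge-disjoint perfect matchings.
\end{CLA}
\begin{proof}
Let $P\subseteq Z$ consist of one vertex in a right class or of two vertices in different classes. If $D=0$, let $P=Z=\emptyset$. A class is \emph{marked} if it meets $P$. When we modify the coloring below, we move no vertex of $P$ and make no marked right class wrong. So the result is admissible whenever $w$ is unchanged.

Let $C$ be any large class, and let $p=|C|$.

\smallskip\noindent\textbf{Step 1: consequences of minimality.}
Moving two vertices from a class $X$ to a class $Y$ keeps all parities, and it lowers $\Phi$ if $|X|\ge|Y|+3$. Hence
\begin{equation}\label{move}
\text{if $|X|\ge|Y|+3$, then at most one vertex of $X\setminus P$ has no neighbor in $Y$.}
\end{equation}
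So no class is empty, and a singleton has at most three non-neighbors in any class. There are at least $2k-m+p-2\ge\varepsilon\Delta+p$ singletons. In particular, $\Delta-p\ge\varepsilon\Delta$.

For $x\in C$, let $d(x,Y)$ be the number of its neighbors in $Y$. Since $\sum_{Y\ne C}(d(x,Y)-1)\le0$, the positive terms of this sum add up to at most the number of classes $Y\ne C$ with $d(x,Y)=0$. Only $O(1)$ classes have more than $p-3$ vertices, so \eqref{move} gives
\begin{equation}\label{excess}
\sum_{x\in C}\ \sum_{Y\ne C}\max\{d(x,Y)-1,0\}=O(\Delta).
\end{equation}
Call a vertex outside $C$ \emph{close} if it has at most three non-neighbors in $C$. By \eqref{excess}, only $O(1)$ classes contain two close vertices.

If an unmarked triple contains no neighbor of some unmarked singleton, then each of its vertices can be traded with that singleton, and is therefore close. Hence
\begin{equation}\label{triples}
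\text{only $O(1)$ triples contain no neighbor of some unmarked singleton.}
\end{equation}
Also,
\begin{equation}\label{alpha}
\text{no three unmarked singletons are pairwise non-adjacent.}
\end{equation}
Otherwise we could merge them and move one vertex of $C$ to each of the two emptied classes.

\smallskip\noindent\textbf{Step 2: $m$ and $p$ are odd, and $w=D=O(1)$.}
Let $v$ be an unmarked singleton. It has at least $p-3$ neighbors in $C$, so at least $p-4$ other classes contain no neighbor of $v$. Each of these has size at most three. None is an unmarked pair, since we could merge $v$ into it and move two vertices of $C$ to the emptied class. By \eqref{triples}, one of them is an unmarked singleton $v'$.

Merging $v$ and $v'$ lowers the number of odd classes by two and empties a class. Each of the following ways to fill this class gives a smaller value of $\Phi$.
\begin{enumerate}[(i)]
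\item Move two vertices of $C$ there. The result is not admissible, so either $m$ is odd and $w=w^+$, or $m$ is even and $w=w^-$.
\item Move there one vertex of an even class of size at least four that is unmarked or wrong. This would restore $w$, so there is no such class.
\item Move there a vertex of an unmarked pair, together with two of its non-neighbors in $C$. This would restore $w$, so both vertices of every unmarked pair are close.
\end{enumerate}
By (ii) and (iii), there are only $O(1)$ even classes. As $w^-\le\Delta/2$, (i) shows that $m$ is odd and $w=w^+=O(1)$. Thus $w=D$. By (ii), all even classes are pairs, and so $C$ is right.

\smallskip\noindent\textbf{Step 3: the structure when a matching is missing.}
Choose the perfect matchings one after another, and suppose that this fails at $C$. Let $H'$ be $H-C$ with the $O(1)$ earlier matchings deleted. It has even order and minimum degree at least $\Delta-p-O(1)$. By Tutte's theorem, there is a set $S$ such that $H'-S$ has at least $|S|+2$ odd components. A vertex in a smallest component has degree at most $|S|+2\Delta/(|S|+2)$. Hence $|S|=O(1)$ or $|S|\ge\Delta-p-O(1)$.

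In the second case, take one vertex from each component to form a set $J$. Then $H[J]$ has maximum degree $O(1)$, and $|C|+|J|\ge\Delta-O(1)$. Fix an odd constant $\ell\ge4/\varepsilon$. Greedily, all but $O(1)$ vertices of $(C\cup J)\setminus Z$ can be split into independent sets of size $\ell$.

A partition of $V(H)$ into nonempty classes $Y$ has $k$ classes exactly when $\sum_Y(|Y|-1)=m-k$. Our coloring shows that $m-k-D$ is even and nonnegative, and we have $m-k\le(1-\varepsilon)\Delta$. So we can pick $D$ pairs and some odd classes inside the $\ell$-sets, and leave all other vertices as singletons, to get an admissible coloring. It has $\Phi=O(\Delta)<p^2$, a contradiction.

So $|S|=O(1)$, and $H'-S$ has $O(1)$ components, each of order $\Omega(\Delta)$. Two vertices in different components have at least $\varepsilon\Delta-O(1)$ common neighbors in $H$, and all but $O(1)$ of these lie in $C$. By \eqref{excess}, only $O(1)$ classes meet two components.

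Some component $X_0$ contains $\Omega(\Delta)$ singletons. Let $X$ be another component. Any set of at most four vertices of $X$ has a common non-neighbor among the unmarked singletons in $X_0$. So no class has four vertices in $X$, and by \eqref{triples} only $O(1)$ triples lie in $X$. Hence all but $O(1)$ vertices of $X$ are singletons. The same argument now applies to $X_0$.

Therefore $C$ is the only large class, and $H'=H-C$. By \eqref{alpha}, $H'-S$ has exactly two components $X$ and $Y$, and the unmarked singletons in each of them form a clique. So $S=\emptyset$, and $|X|$ and $|Y|$ are odd.

\smallskip\noindent\textbf{Step 4: the final contradiction.}
Let $r=m-k$ and $\rho=r-p+1$. Then $\rho$ is the sum of $|C'|-1$ over the classes $C'\ne C$, so $\rho=O(1)$. Each $x\in C$ has $\rho+d_B(x)$ non-neighbors in $X\cup Y$. Each $x\in X$ has $r-|Y|+d_B(x)$ non-neighbors in $X\cup C$, and an unmarked singleton shows that $r-|Y|=O(1)$.

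So some unmarked singleton $x\in X$ has $d_B(x)=0$ and is adjacent to all other vertices of $X\cup(C\cap P)$. By \eqref{move}, $r-|Y|\in\{0,1\}$. Likewise $r-|X|\in\{0,1\}$. As $|X|$ and $|Y|$ are odd, we have $|X|=|Y|=r-a$ for some $a\in\{0,1\}$.

Let $f=O(1)$ be the number of non-edges inside $X$ or inside $Y$. Write $d_B(A)=\sum_{x\in A}d_B(x)$. Counting the non-edges between $C$ and $X\cup Y$ gives
\[
p\rho+d_B(C)=2a(r-a)+d_B(X\cup Y)-2f .
\]
Since $r=p+O(1)$, this forces $\rho=2a$. Then $p=|X|+1-a$, and as $p$ is odd, $a=1$. Thus $\rho=2$, $p=r-1$, and
\[
d_B(X\cup Y)=d_B(C)+2f .
\]
If $D=0$, then $f=0$ and there are no pairs. But then $\rho=2$ requires a triple inside the union of the two cliques $X$ and $Y$, which is impossible. So $D>0$. As $\rho=2$, there are exactly two pairs, and $D=2$. The last equation now gives $d_B(X\cup Y)>0$.

We build a new coloring with $r=p+1$ as the sum of $|C'|-1$ over its classes $C'$.
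\begin{itemize}
\item If $f>0$, take an independent triple in $X\cup Y$, a pair in $C$, the rest of $C$, and one pair meeting both $X$ and $Y$.
\item If $f=0$, then some $x\in X\cup Y$ has two non-neighbors in $C$. Take the triple formed by these three vertices, the rest of $C$, and two pairs that each meet both $X$ and $Y$.
\end{itemize}
In both cases choose these classes disjoint, with the pairs avoiding $Z$, and leave all other vertices as singletons. There are $k$ classes, and $w=2=D$. So the coloring is admissible, and it has smaller $\Phi$. This contradiction proves the claim.
\end{proof}

It remains to color $B$. Let $q=(D+w)/2$, so that $s\le q\le(1-\varepsilon/10)k$.

\begin{CLA}\label{match}
The edges of $B$ can be partitioned into $w$ single edges and $q-w$ matchings of size two so that, if $w>0$, no wrong class contains the ends in $H$ of all the single edges.
\end{CLA}
\begin{proof}
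For $w=0$, use Lemma~\ref{tools}(d). Let $w>0$. By the same lemma, it suffices to find $j$ edges, with $1\le j\le w$, whose ends in $H$ do not all lie in one wrong class, and whose deletion leaves maximum degree at most $q-j$.

In Case (II), take one edge at $z$. At most one other vertex has degree $q$. If it exists, it is adjacent to $z$ in $B$, and we take the edge between them.

In Cases (I) and (III) with $w=1$, some vertex of $Z$ lies in a right class. Take an edge at that vertex, going to $z$ in Case (III). Here $D$ is odd, and no vertex other than $z$ has degree greater than $D/2$.

Now let $w\ge2$, so that $q\ge D/2+1$. In Case (I), take the two edges that define $Z$. Their deletion leaves all degrees below $D/2$.

In Case (III), choose $y\in Z$ with $d_B(y)$ maximum. Choose $y'\in Z\setminus\{y\}$, in a different class from $y$ if possible, and take $zy$ and $zy'$. Any third vertex of $Z$ has degree at most $(D-s)/2+1<D/2$. After the deletion, $z$ has degree $s-2$, and every other vertex has degree at most $D-s<D/2$.
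\end{proof}

Each single edge excludes only the color of its end in $H$, and they do not all exclude the same wrong color. So, by Hall's theorem, the $w$ wrong colors can be assigned to the $w$ single edges. Give the matchings of size two distinct right colors greedily, which is possible as $q\le k-2$.

Now (F1) and (F2) hold. If there is a large class, then Claim~\ref{large} shows that $q=w$, so no large color is used on $B$ and (F3) holds. At least $\varepsilon k/10$ colors are not used on $B$, which gives (F4). By Claim~\ref{finish}, there is a frame.\qed

\end{document}
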